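\documentclass[12pt]{article}
\usepackage[margin=21mm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}

\newtheorem{theorem}{Theorem}
\newtheorem*{remark}{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PI}{\mathrm{P}_{\mathrm I}}
\newcommand{\PII}{\mathrm{P}_{\mathrm{II}}}
\newcommand{\NI}{N_{\mathrm I}}
\newcommand{\NII}{N_{\mathrm{II}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\XX}{\bm{X}}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pin}{P^{\mathrm{in}}}
\newcommand{\Pout}{P^{\mathrm{out}}}

\title{Sharp confluence of Painlev\'e quadrics for the dispersionless Kadomtsev--Petviashvili equation}
\author{Claude}
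\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate at which the central quadric solutions of the dispersionless Kadomtsev--Petviashvili (dKP) equation built from rational Painlev\'e-II functions approach the solution built from the Painlev\'e-I tritronqu\'ee.
In a frame given by an exact symmetry of dKP, the error for the $n$-th rational solution is $O(n^{-2/5})$, which improves the known bound $O(n^{-1/5})$.
For the dual quadrics, this estimate holds on all compact sets of levels, poles included.
We prove a complete asymptotic expansion in powers of $(n+\frac12)^{-2/5}$, whose coefficients are generated from the tritronqu\'ee by the higher Korteweg--de Vries flows.
It yields expansions of the leftmost degenerate levels and of the leftmost real zeros of the Vorob'ev--Yablonskii polynomials.
Finally, we show that no linear frame and no continuous relabelling of the levels can improve the exponent $2/5$.
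\end{abstract}

\section{Introduction}
\noindent The dispersionless Kadomtsev--Petviashvili equation
\begin{equation}\label{eq:dKP}
(u_t-uu_x)_x-u_{yy}=0
\end{equation}
has solutions which are constant on each member of a family of central quadrics in $(x,y,t)$-space.
Extending a construction of \citet{tod1995} for the $\mathrm{SU}(\infty)$-Toda equation, \citet{dunajski2002} found these solutions and reduced them to the Painlev\'e equations $\PI$ and $\PII$.
The other integrable equations admitting such solutions were classified by \citet{ferapontov2012}.
Recently, \citet{huard2026} studied the real geometry of the dKP quadrics, and counted the degenerate levels of the hyperbolic family attached to the $n$-th rational solution of $\PII$.
Their Theorem~9 states that, near the real corner of the region filled by the zeros of the Vorob'ev--Yablonskii polynomial $Q_n$, this family tends to the parabolic family of the tritronqu\'ee solution of $\PI$.
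The error is $O(n^{-1/5})$, the poles of the tritronqu\'ee are excluded, and the change of frame preserves (\ref{eq:dKP}) only asymptotically.

The analytic input to that theorem is the Riemann--Hilbert analysis of \citet{buckingham2015}, which gives the leading term of the rational solutions at the corner; see \citet{buckingham2014} and \citet{bertola2015} for the regions away from it.
The passage from $\PII$ to $\PI$ has also been studied as a local coalescence \citep{halburd1996}, by isomonodromy methods \citep{kapaev1997}, by matched expansions \citep{haberman1979,kiselev2001}, and by formal WKB transformations \citep{kawai1996}.

In this paper, we show that the optimal rate of confluence is $n^{-2/5}$, and we compute the corrections to all orders.
We work with the dual quadrics and centre the scaling at $n+\frac12$.
An exact symmetry of dKP then turns the hyperbolic family into a deformation of the parabolic one with the single parameter $\eps=(4/(n+\frac12))^{2/5}$.
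A comparable half-step shift produces series in even powers at the critical point of the cubic matrix model \citep{bleher2016}.
The expansion in $\eps$ is given in closed form by the Korteweg--de Vries (KdV) hierarchy, and it is justified by an energy estimate on the real axis.
The proof makes no use of the Riemann--Hilbert asymptotics of the rational solutions.
The matching lower bound is geometric, and applies to every hyperbolic family, rational or not.

Section~\ref{sec:dual} introduces the dual quadrics and the corner frame.
The formal expansion is constructed in Section~\ref{sec:formal} and justified on the negative axis in Section~\ref{sec:matching}.
Section~\ref{sec:sharp} contains the main results: the confluence theorem (Theorem~\ref{thm:main}), its consequences for zeros and degenerate levels, and the lower bound (Theorem~\ref{thm:optimal}).

\section{Dual quadrics and the corner frame}
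\label{sec:dual}
\noindent A non-degenerate central quadric can be written as $\XX^TN^{-1}\XX=1$, with $\XX=(x,y,t)^T$.
We identify the symmetric matrix $N$ with a quadratic form in the covector $(\xi,\eta,\tau)$.
The plane $\xi x+\eta y+\tau t=\omega$ is tangent to the quadric exactly when
\begin{equation}\label{eq:dual}
N(\xi,\eta,\tau)-\omega^2=0,
\end{equation}
and we call (\ref{eq:dual}) the \emph{dual quadric}.
It defines a point of the projective space $\C\mathbb{P}^9$ of quadratic forms in four variables, even when $\det N=0$.
A linear change of frame $\XX\mapsto L\XX$ acts by $N\mapsto LNL^T$.
The use of the inverse matrix goes back to \citet{tod1995} and \citet{dunajski2002}, and the latter paper contains the two normal forms below, up to scaling.
We follow the normalisation of \citet{huard2026}.

\subsection{Parabolic case}
Let $p$ solve
\begin{equation}\label{eq:PI}
p''=6p^2+\zeta,
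\end{equation}
where a prime denotes $\dd/\dd\zeta$, and set
\[
E_0=\tfrac12p'^2-2p^3,\qquad H=E_0-\zeta p,\qquad\text{so that}\qquad E_0'=\zeta p',\quad H'=-p.
\]
In coordinates $(X,Y,T)$, the parabolic quadric of level $\zeta$ is
\begin{equation}\label{eq:parabolic}
(X-\sqrt2\,pY-4p^2T)^2=2p'^2(1+\sqrt2\,YT+2pT^2).
\end{equation}
Inverting its matrix gives
\begin{equation}\label{eq:NI}
\NI=4E_0\,\xi^2+4p\,(\eta^2-\xi\tau)-2\sqrt2\,\eta\tau,\qquad
\det\NI=-8E_0-16p^3=-4p'^2.
\end{equation}
The real tritronqu\'ee is the unique solution of (\ref{eq:PI}) with $p\sim-\sqrt{-\zeta/6}$ as $\zeta\to\infty$ in $|\arg(-\zeta)|<4\pi/5$.
It is meromorphic and real on the real axis.
In that sector it has a full asymptotic expansion in powers of $(-\zeta)^{-1/2}$, which may be differentiated termwise \citep{joshi2001}.

\subsection{Hyperbolic case}
Let $\Theta(u)$ solve the Painlev\'e XXXIV equation
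\begin{equation}\label{eq:P34}
2\Theta\Theta_{uu}=\Theta_u^2+4\Theta^3-4u\Theta^2-4c^2,\qquad c>0.
\end{equation}
The hyperbolic quadric of level $u$ is
\begin{equation}\label{eq:hyperbolic}
\Big(x+\Theta t-\frac{c}{\Theta}y\Big)^2=\frac{\Theta_u^2}{4\Theta^2}\big(y^2+2\Theta(t^2-1)\big),
\end{equation}
and its inverse matrix is
\begin{equation}\label{eq:NII}
\NII=B\,\xi^2+2\Theta\,(\eta^2-\xi\tau)+\tau^2+4c\,\xi\eta,\qquad
B=\Theta^2-\frac{\Theta_u^2-4c^2}{2\Theta}=3\Theta^2-2u\Theta-\Theta_{uu}.
\end{equation}
Differentiation of (\ref{eq:P34}) gives $\Theta_{uuu}=(6\Theta-4u)\Theta_u-2\Theta$. Hence
\begin{equation}\label{eq:Bid}
B_u=2u\Theta_u,\qquad \det\NII=2\Theta B-2\Theta^3-4c^2=-\Theta_u^2.
\end{equation}
The degenerate levels are the zeros of $\Theta_u$.

The Vorob'ev--Yablonskii polynomials $Q_n(v)$ are determined by $Q_0=1$, $Q_1=v$ and
$Q_{n+1}Q_{n-1}=Q_n^2\big(v-4\,\partial_v^2\log Q_n\big)$.
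For $c=n+\frac12$, equation (\ref{eq:P34}) has the rational solution
\begin{equation}\label{eq:Thetan}
\Theta_n=u-2\,\partial_u^2\log Q_n(2^{1/3}u)=u+O(u^{-2}),\qquad u\to\infty,
\end{equation}
and $q_n=(\partial_u\Theta_n-2c)/(2\Theta_n)$ is the rational solution of $q_{uu}=2q^3+2uq+2n$; see \citet[Section 3.2]{huard2026}.

\subsection{The corner frame}
Introduce the constants
\begin{equation}\label{eq:constants}
A=\Big(\frac c2\Big)^{1/3},\qquad \sigma=(2A^2)^{-1/5},\qquad \eps=2\sigma^3=\Big(\frac4c\Big)^{2/5},
\end{equation}
which satisfy $\eps A^2\sigma^2=1$ and $2\sigma=\eps^2A^2$.
From the linear symmetries of dKP we select
\begin{equation}\label{eq:frame}
X=\sigma^{1/2}(x+Ay-2A^2t),\qquad Y=-\sigma(y+2At),\qquad T=\sigma^{3/2}t,\qquad \zeta=\frac{u+3A^2}{\sigma},
\end{equation}
and we define $P(\zeta)$ and $E(\zeta)$ by
\begin{equation}\label{eq:PE}
\Theta=-2A^2(1-\eps P),\qquad 4E=\sigma(B+6A^2\Theta+12A^4).
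\end{equation}

\begin{lemma}\label{lem:frame}
The map (\ref{eq:frame}) takes solutions $u(x,y,t)$ of dKP to solutions $\zeta(X,Y,T)$ of dKP.
It takes the hyperbolic family to
\begin{equation}\label{eq:Neps}
N_\eps=4E\,\xi^2+4P\,(\eta^2-\xi\tau)-2\sqrt2\,\eta\tau+\frac\eps2\,\tau^2,
\end{equation}
that is, to the quadrics
\begin{equation}\label{eq:quadeps}
(1-\eps P)X^2-2\sqrt2\,PXY-8P^2XT+(2P^2-\eps E)Y^2-4\sqrt2\,EYT-8EPT^2=2P'^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:sys}
E'=\zeta P',\qquad P'^2=4P^3+2(1-\eps P)E,
\end{equation}
and $P$ satisfies
\begin{equation}\label{eq:main}
\cR[P]:=(1-\eps P)P''+\frac\eps2P'^2-6P^2+4\eps P^3-\zeta(1-\eps P)^2=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\hat\xi,\hat\eta,\hat\tau)$ be dual to $(X,Y,T)$. Then
\[
\xi=\sigma^{1/2}\hat\xi,\qquad \eta=A\sigma^{1/2}\hat\xi-\sigma\hat\eta,\qquad
\tau=-2A^2\sigma^{1/2}\hat\xi-2A\sigma\hat\eta+\sigma^{3/2}\hat\tau,
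\]
and $c=2A^3$ gives
\begin{align*}
\eta^2-\xi\tau&=3A^2\sigma\hat\xi^2+\sigma^2(\hat\eta^2-\hat\xi\hat\tau),\\
\tau^2+4c\,\xi\eta&=12A^4\sigma\hat\xi^2+4A^2\sigma^2(\hat\eta^2-\hat\xi\hat\tau)-2\sqrt2\,\hat\eta\hat\tau+\sigma^3\hat\tau^2.
\end{align*}
Equation (\ref{eq:dKP}) has the form $\partial_i(b^{ij}(u)\partial_ju)=0$, with $b=u\xi^2+\eta^2-\xi\tau$.
By the first identity $b=\sigma^2(\zeta\hat\xi^2+\hat\eta^2-\hat\xi\hat\tau)$, so dKP is preserved.
Inserting both identities in (\ref{eq:NII}) and dropping the hats gives (\ref{eq:Neps}).
Equation (\ref{eq:quadeps}) is $\XX^T(\operatorname{adj}N_\eps)\XX=\det N_\eps$, divided by $-2$.

The first relation in (\ref{eq:sys}) follows from $B_u=2u\Theta_u$.
The second follows by comparing $\det N_\eps=-8(1-\eps P)E-16P^3$ with $\det N_\eps=\sigma^6\det\NII=-4P'^2$.
Together they give $P''=6P^2+\zeta(1-\eps P)-\eps E$, and eliminating $E$ leads to (\ref{eq:main}).
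\end{proof}

\noindent At $\eps=0$, equations (\ref{eq:Neps}), (\ref{eq:quadeps}) and (\ref{eq:main}) become (\ref{eq:NI}), (\ref{eq:parabolic}) and (\ref{eq:PI}).
We write $P_n$ and $E_n$ for the functions obtained from $\Theta_n$. By (\ref{eq:Thetan}),
\begin{equation}\label{eq:PnQ}
P_n=-\frac1{2\eps}+\frac{\eps\zeta}{4}-\partial_\zeta^2\log Q_n\big(2^{1/3}(\sigma\zeta-3A^2)\big).
\end{equation}

\section{KdV flows and the formal expansion}
\label{sec:formal}
\noindent We now solve (\ref{eq:main}) as a formal series in $\eps$.
The idea is to read it as a string equation with infinitely many KdV times, all fixed by one parameter.
String equations and their compatibility with KdV are classical \citep{douglas1990}, as is their formulation through the resolvent \citep{dalley1992}.
Limits from Miwa variables to the $\PI$ hierarchy were studied by \citet{bertola2017}.

Let $r(\lambda)=\sum_{k\ge0}r_k\lambda^k$, with $r_0=1$, be the series of differential polynomials in $W$ determined by
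\begin{equation}\label{eq:resolvent}
\lambda(2rr''-r'^2)=4(1+2\lambda W)r^2-4.
\end{equation}
The $r_k$ are the Gelfand--Dickey polynomials \citep{gelfand1975}.
They have no constant term for $k\geq1$, and
\begin{equation}\label{eq:lenard}
\begin{gathered}
r_1=-W,\qquad 4r_2=6W^2-W'',\qquad 8r_3=2r_2''+2WW''-W'^2-8Wr_2-8W^3,\\
4r_{k+1}'=r_k'''-8Wr_k'-4W'r_k.
\end{gathered}
\end{equation}
Denote by $\partial_k$ the derivation which commutes with $\dd/\dd\zeta$ and satisfies $\partial_kW=r_k'$.
These are the KdV flows, and they commute with one another \citep{dickey2003}.
We need the two identities
\begin{equation}\label{eq:GD}
\partial_jr_k=\partial_kr_j,\qquad \frac{\partial r_k}{\partial W}=-(2k-1)\,r_{k-1},\qquad j,k\ge1.
\end{equation}
In the first, both sides have the same derivative by commutativity, and neither has a constant term.
The second holds because the equation satisfied by $\lambda^{1/2}r$ contains $\lambda$ and $W$ only through $\lambda^{-1}+2W$.
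We write $F[p]$ for the value of a differential polynomial $F$ at $W=p$, and set
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_{k\ge4}t_k\partial_k,\qquad t_k=-\frac{4\,\eps^{k-3}}{2k-1}.
\end{equation}

\begin{proposition}\label{prop:formal}
For any solution $p$ of (\ref{eq:PI}), the series
\begin{equation}\label{eq:formal}
\widehat P=\frac{\eps\zeta}{4}+\big(e^{\Lambda}W\big)[p]=\sum_{k\ge0}\eps^kp_k
\end{equation}
is a formal solution of (\ref{eq:main}). Each $p_k$ belongs to $\Q[\zeta,p,p']$, and
\begin{equation}\label{eq:p1}
p_0=p,\qquad p_1=\frac{\zeta}{14}-\frac{2p^2+Hp'}{7}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\Psi=\sum_{k\ge4}t_kr_k$ and $\mathcal T=\sum_{k\ge3}\eps^{k-2}r_k$.
With an auxiliary parameter $\nu$, put
\[
W_\nu=(e^{\nu\Lambda}W)[p],\qquad G_\nu=r_2+\nu\mathcal T,\qquad S=\frac\zeta4+G_\nu[W_\nu].
\]
By (\ref{eq:GD}),
\[
\frac{\partial\Psi}{\partial W}=4\mathcal T,\qquad
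\Lambda G_\nu=\sum_{j\ge0}\frac{\partial\Psi}{\partial W^{(j)}}\,G_\nu^{(j+1)}.
\]
Since $\partial_\nu(F[W_\nu])=(\Lambda F)[W_\nu]$ for every differential polynomial $F$, we obtain
\[
\partial_\nu S=(\mathcal T+\Lambda G_\nu)[W_\nu]=\sum_{j\ge0}\frac{\partial\Psi}{\partial W^{(j)}}[W_\nu]\;S^{(j+1)}.
\]
This equation is linear and homogeneous in $S$, its coefficients are $O(\eps)$, and $S=0$ at $\nu=0$ by (\ref{eq:PI}).
Hence $S=0$, by induction on the power of $\eps$.
At $\nu=1$ this says that
\[
r(\eps)[W_1]=1-\eps W_1-\frac{\eps^2\zeta}{4}=1-\eps\widehat P.
\]
Substitute $\lambda=\eps$, $r=1-\eps\widehat P$ and $W=\widehat P-\eps\zeta/4$ into (\ref{eq:resolvent}).
The difference of the two sides is $-2\eps^2\cR[\widehat P]$, so $\cR[\widehat P]=0$.

Equation (\ref{eq:PI}) reduces every differential polynomial in $p$ to an element of $\Q[\zeta,p,p']$.
In particular, (\ref{eq:lenard}) gives
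\[
4r_2[p]=-\zeta,\qquad 4r_3[p]=\zeta p-H,\qquad 4r_4'[p]=\tfrac54\zeta+2p^2+Hp',
\]
and $p_1=\zeta/4-\frac47r_4'[p]$ takes the stated form.
\end{proof}

Until Section~\ref{sec:optimal}, $p$ denotes the real tritronqu\'ee.
To describe the $p_k$ as $\zeta\to-\infty$, set
\[
\zeta=-6s^2,\qquad s>0,\qquad \chi=\eps s,\qquad \psi=s^{-5},\qquad D=\chi\partial_\chi-5\psi\partial_\psi.
\]
For $P=s\,\Phi(\chi,\psi)$ one finds
\begin{equation}\label{eq:Phi}
\frac{\cR[P]}{s^2}=6(1-\chi\Phi)^2-6\Phi^2+4\chi\Phi^3
+\frac{\psi}{144}\Big((1-\chi\Phi)(D^2-1)\Phi+\frac\chi2\big((D+1)\Phi\big)^2\Big).
\end{equation}
At $\chi=\psi=0$ and $\Phi=-1$, the right-hand side vanishes and its derivative in $\Phi$ is $12$.
There is therefore a unique formal solution $\Phi=\sum\Phi_{kj}\chi^k\psi^j$ with $\Phi_{00}=-1$.
Any series with this constant term which makes (\ref{eq:Phi}) vanish modulo $\psi^{J+1}$ agrees with $\Phi$ modulo $\psi^{J+1}$.

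Being a polynomial in $\zeta,p,p'$, each $p_k$ has an asymptotic expansion in $\R((s^{-1}))$.
These expansions again form a formal solution of (\ref{eq:main}).
Such a solution is determined by the leading term $-s$ of $p$, because $\partial_\zeta^2-12p$ is injective on $\R((s^{-1}))$.
Consequently,
\begin{equation}\label{eq:pkasym}
p_k\sim s^{k+1}\sum_{j\ge0}\Phi_{kj}\,s^{-5j},\qquad \zeta\to-\infty,
\end{equation}
and (\ref{eq:pkasym}) may be differentiated termwise.

\section{Matching on the negative axis}
\label{sec:matching}
\noindent To the left of the corner, the linearisation of (\ref{eq:main}) is oscillatory, with a frequency that decreases towards the corner.
This allows the behaviour (\ref{eq:Thetan}) at $-\infty$ to be carried to a fixed value of $\zeta$ by an energy estimate.
In this section $0<\eps\le1$ and $\zeta\le-1$.
Constants are independent of $\eps$ and $\zeta$ unless stated otherwise, and $F\asymp G$ means that $F/G$ lies between two positive constants.

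Writing $1-\eps P=\varrho^2$ with $\varrho>0$, we have the identity
\begin{equation}\label{eq:rho}
\eps\varrho''+f(\varrho)=-\frac{\eps^2\,\cR[P]}{2\varrho^3},\qquad
f(\varrho)=U\varrho+2\varrho^3+\varrho^{-3},\qquad U=\frac{u}{A^2}=-3+\frac{\eps^2\zeta}{2}.
\end{equation}
Let $\vartheta>1$ be the root of $2\vartheta+\vartheta^{-2}=-U$, so that $f(\vartheta^{1/2})=0$, and put
\[
z=\frac{\vartheta-1}{\eps},\qquad m=1-\vartheta^{-3},\qquad \mu=\frac{\eps^5(1-m)}{4m^5},\qquad
\Omega^2=\frac{f_\varrho(\vartheta^{1/2})}{\eps}=\frac{4\vartheta m}{\eps}.
\]
The equation for $\vartheta$ is equivalent to
\begin{equation}\label{eq:z}
|\zeta|=\frac{2z^2(2\vartheta+1)}{\vartheta^2},
\end{equation}
and $\vartheta m=\eps z(1+\vartheta^{-1}+\vartheta^{-2})$. It follows that
\begin{equation}\label{eq:sizes}
\vartheta\le2|\zeta|,\qquad s\le z\le|\zeta|,\qquad 1\le\Omega^2\asymp z,\qquad
\mu\asymp\frac{1}{z\zeta^2}=O(|\zeta|^{-5/2}).
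\end{equation}
Since $\vartheta m=\vartheta-\vartheta^{-2}$, the frequency $\Omega$ is a decreasing function of $\zeta$.

\begin{lemma}\label{lem:energy}
For every $C_0>0$ there exists $R\geq1$ with the following property.
On an interval $[\zeta_1,\zeta_2]\subset(-\infty,-R]$, let $\varrho$ be a positive solution of $\eps\varrho''+f(\varrho)=0$, and let $\tilde\varrho$ be a real $C^2$ function with
\begin{equation}\label{eq:close}
|\tilde\varrho-\vartheta^{1/2}|\le C_0\,\eps\,\vartheta^{-1/2}\zeta^{-2}.
\end{equation}
Set
\[
d=\frac{\varrho-\tilde\varrho}{\eps},\qquad \cE=(d'^2+\Omega^2d^2)^{1/2},\qquad g=\frac{|\eps\tilde\varrho''+f(\tilde\varrho)|}{\eps^2}.
\]
If $\cE\le|\zeta|^{-7/4}$ on $[\zeta_1,\zeta_2]$, then
\[
\cE(\zeta_2)\le2\Big(\cE(\zeta_1)+\int_{\zeta_1}^{\zeta_2}g\,\dd\zeta\Big).
\]
\end{lemma}

\begin{proof}
We have $|d|\le\cE$. For large $R$, both $\varrho$ and $\tilde\varrho$ therefore lie within $\frac12$ of $\vartheta^{1/2}$, where $f_{\varrho\varrho}=12(\varrho+\varrho^{-5})=O(\vartheta^{1/2})$.
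The mean value theorem and (\ref{eq:sizes}) give
\[
|d''+\Omega^2d|\le C\big(\zeta^{-2}+\vartheta^{1/2}|d|\big)|d|+g\le C'|\zeta|^{-5/4}\cE+g.
\]
As $\Omega$ is decreasing,
\[
(\cE^2)'\le2d'(d''+\Omega^2d)\le2\cE\big(C'|\zeta|^{-5/4}\cE+g\big).
\]
Gronwall's inequality gives the claim with the factor $\exp(4C'R^{-1/4})$, which is at most $2$ for large $R$.
\end{proof}

\subsection{Outer region}
Let $\varrho=\vartheta^{1/2}(1+mV)$ and $\Delta=m\vartheta\,\partial_\vartheta$.
Using $\dd U/\dd\vartheta=-2m$, we obtain
\begin{equation}\label{eq:V}
\eps\varrho''+f(\varrho)=\vartheta^{3/2}m^2\Big[4V+V^2G(m,mV)
+\frac\mu4\big(\Delta-3+\tfrac52m\big)\Big(\tfrac12+\big(\Delta+3-\tfrac52m\big)V\Big)\Big].
\end{equation}
Here $G$ is affine in its first argument and analytic in the unit disc in its second. It is defined by
\[
2\big((1+v)^3-1-v\big)+(1-m)\big((1+v)^{-3}-1-v\big)=4mv+v^2G(m,v).
\]
Since $\Delta m=3m(1-m)$ and $\Delta\mu=(12m-15)\mu$, the operator $\Delta$ maps $\mu^j\R[m]$ into itself.
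The bracket in (\ref{eq:V}) thus has a formal zero $V=\sum_{j\ge1}\mu^jV_j(m)$ with polynomial coefficients, the first being $V_1=(6-5m)/64$.
Define
\[
\varrho_J=\vartheta^{1/2}\Big(1+m\sum_{j=1}^J\mu^jV_j(m)\Big).
\]
As $0<m<1$, the estimates (\ref{eq:sizes}) show that, for $|\zeta|$ larger than a constant depending on $J$,
\begin{equation}\label{eq:outerres}
\begin{gathered}
\varrho_J-\vartheta^{1/2}=O(\vartheta^{1/2}m\mu)=O(\eps\vartheta^{-1/2}\zeta^{-2}),\\
\eps\varrho_J''+f(\varrho_J)=O(\vartheta^{3/2}m^2\mu^{J+1})=O(\eps^2|\zeta|^{-1-5J/2}).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:outer}
For every $J\ge1$ there exist $R$ and $C$ such that, for all $n\ge4$, the function $1-\eps P_n$ is finite and positive on $(-\infty,-R]$.
On this half-line, $\varrho=(1-\eps P_n)^{1/2}$ satisfies
\[
|\varrho-\varrho_J|+|\varrho'-\varrho_J'|\le C\eps\,|\zeta|^{-5J/2}.
\]
\end{lemma}

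\begin{proof}
Take $\tilde\varrho=\varrho_J$ in Lemma~\ref{lem:energy}.
First fix $n$ and let $\zeta\to-\infty$.
By (\ref{eq:Thetan}), both $\varrho^2$ and $\vartheta$ equal $-U/2+O(\zeta^{-2})$, while $\mu=O(|\zeta|^{-3})$.
All three functions are meromorphic at infinity, so these estimates can be differentiated.
Hence $d=O(|\zeta|^{-5/2})$, $d'=O(|\zeta|^{-7/2})$ and $\cE=O(\zeta^{-2})$, with constants depending on $n$.
In particular, $\cE\le|\zeta|^{-7/4}$ near $-\infty$.

As long as this inequality persists, we may let $\zeta_1\to-\infty$ in Lemma~\ref{lem:energy}.
By (\ref{eq:outerres}), this gives $\cE\le C|\zeta|^{-5J/2}$, with $C$ independent of $n$.
If $R$ is large, this bound is at most $\frac12|\zeta|^{-7/4}$ for $\zeta\le-R$, and it keeps $\varrho$ away from $0$ and $\infty$.
By continuity, it holds on all of $(-\infty,-R]$.
\end{proof}

\subsection{Inner region}
We now pass from the outer approximation to the series (\ref{eq:formal}) at the point $\zeta=-1/\eps$.

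\begin{proposition}\label{prop:inner}
Let $J\ge7$ and $\Pin=\sum_{k=0}^J\eps^kp_k$. There exists $R$ such that, as $n\to\infty$,
\begin{align}
|P_n-\Pin|+|(P_n-\Pin)'|&=O(\eps^{(J-3)/2}) &&\text{uniformly on }[-1/\eps,-R],\label{eq:inner}\\
P_n-p&=O(\eps|\zeta|) &&\text{uniformly on }(-\infty,-R].\label{eq:halfline}
\end{align}
\end{proposition}

\begin{proof}
By (\ref{eq:z}), $\vartheta=1+\chi+O(\chi^2)$ is an analytic function of $\chi$ near $0$.
Hence $m=3\chi+O(\chi^2)$ and $\mu=\frac14\psi(1-m)(\chi/m)^5$ are analytic near $\chi=\psi=0$.
It follows that
\[
\Pout:=\frac{1-\varrho_J^2}{\eps}=s\,\Phi^{\mathrm{out}}(\chi,\psi),
\]
where $\Phi^{\mathrm{out}}$ is analytic at the origin and equals $-1$ there.
By (\ref{eq:rho}) and (\ref{eq:V}), it makes (\ref{eq:Phi}) vanish modulo $\psi^{J+1}$.
Thus $\Phi^{\mathrm{out}}\equiv\Phi$ modulo $\psi^{J+1}$, and in particular $-z=s\,\Phi(\chi,0)$.

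On $[-1/\eps,-R]$ we have $\chi\le\min(\eps^{1/2},s^{-1})$ and $\vartheta\asymp1$.
For $|\zeta|$ larger than a constant depending on $J$, comparison with (\ref{eq:pkasym}) gives
\begin{gather}
|\Pin-\Pout|+|(\Pin-\Pout)'|=O\big(s(\chi^{J+1}+\psi^{J+1})\big),\label{eq:match}\\
\Pin+z=O\big(s(\psi+\chi^{J+1})\big)=O(\zeta^{-2}).\label{eq:match0}
\end{gather}
The residual $\cR[\Pin]$ is a polynomial in $\eps$.
Its coefficient of $\eps^k$ vanishes for $k\le J$ by Proposition~\ref{prop:formal}, and is $O(s^{k+2})$ for $k>J$ by (\ref{eq:pkasym}).
Therefore
\[
\cR[\Pin]=O(s^2\chi^{J+1})=O(\eps^{(J-1)/2}).
\]

We apply Lemma~\ref{lem:energy} with $\tilde\varrho=(1-\eps\Pin)^{1/2}$ and $\zeta_1=-1/\eps$.
Condition (\ref{eq:close}) follows from (\ref{eq:match0}), and $\int g\,\dd\zeta=O(\eps^{(J-3)/2})$ by (\ref{eq:rho}).
At $\zeta_1$ we have $s\asymp\eps^{-1/2}$ and $\Omega\asymp\eps^{-1/4}$.
Lemma~\ref{lem:outer} and (\ref{eq:match}) then give $\cE(\zeta_1)=O(\eps^{J/2-1/4})$.
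Thus $\cE=O(\eps^{(J-3)/2})$ as long as $\cE\le|\zeta|^{-7/4}$.
Since $(J-3)/2\ge2$ and $|\zeta|^{-7/4}\ge\eps^{7/4}$, this condition persists up to $-R$ when $\eps$ is small.
Finally, $P_n-\Pin=-(\varrho+\tilde\varrho)d$, and $\varrho$, $\tilde\varrho$ and their derivatives are bounded on the interval.
This proves (\ref{eq:inner}).

On $[-1/\eps,-R]$, estimate (\ref{eq:halfline}) follows from (\ref{eq:inner}) and (\ref{eq:pkasym}).
For $\zeta\le-1/\eps$, Lemma~\ref{lem:outer} and (\ref{eq:outerres}) give $P_n+z=O(\zeta^{-2})$.
Also $p+s=O(\zeta^{-2})$, and $\zeta^{-2}\le\eps|\zeta|$.
By (\ref{eq:z}) we have $\vartheta^{-1}\le s/z\le1$, whence $0\le z-s\le\eps z^2/\vartheta\le\eps|\zeta|$.
These bounds give (\ref{eq:halfline}).
\end{proof}

\section{Sharp confluence at the real corner}
\label{sec:sharp}
\subsection{Convergence at all levels}
Following (\ref{eq:sys}), define $E_k\in\Q[\zeta,p,p']$ by
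\[
\sum_{k\ge0}\eps^kE_k=\frac{\widehat P'^2-4\widehat P^3}{2(1-\eps\widehat P)}.
\]
For a pole $a$ of $p$, let $h(a)$ be the constant term in the Laurent expansions
\begin{equation}\label{eq:laurent}
p=\frac1{(\zeta-a)^2}+O\big((\zeta-a)^2\big),\qquad H=\frac1{\zeta-a}+h(a)+O\big((\zeta-a)^3\big).
\end{equation}
We can now state the confluence theorem.

\begin{theorem}\label{thm:main}
Let $c=n+\frac12$ and $\eps=(4/c)^{2/5}$.
In the frame (\ref{eq:frame}), which is an exact symmetry of dKP, the quadrics (\ref{eq:quadeps}) of the $n$-th rational solution have the following behaviour as $n\to\infty$.
\begin{itemize}
\item[(i)] For every $J\ge0$, uniformly on compact subsets of $\C$ without poles of $p$, and together with all derivatives,
\[
P_n=\sum_{k=0}^J\eps^kp_k+O(\eps^{J+1}),\qquad E_n=\sum_{k=0}^J\eps^kE_k+O(\eps^{J+1}),
\]
where the $p_k$ are given by (\ref{eq:formal}).
In particular, the coefficients of (\ref{eq:quadeps}) converge to those of the tritronqu\'ee quadric (\ref{eq:parabolic}) with error $O(n^{-2/5})$.
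Moreover, $P_n-p=O\big(\eps(1+|\zeta|)\big)$ on every half-line $(-\infty,\zeta_0]$ without poles of $p$.
\item[(ii)] Let $a$ be a pole of $p$. For large $n$, a fixed small disc centred at $a$ contains exactly one pole $a^{(n)}$ of $P_n$, and
\begin{equation}\label{eq:poleexp}
a^{(n)}\sim a+\frac12\sum_{k\ge1}\eps^k\operatorname*{Res}_{\zeta=a}\big((\zeta-a)^2p_k\big)=a+\frac{h(a)}{7}\,\eps+\cdots.
\end{equation}
\item[(iii)] The dual quadrics $N_\eps-\omega^2$ and $\NI-\omega^2$ extend to holomorphic maps $\C\to\C\mathbb P^9$.
Their Fubini--Study distance is $O(n^{-2/5})$, uniformly on every compact subset of $\C$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Apply Proposition~\ref{prop:inner} with $2J+7$ in place of $J$.
At $\zeta=-R$, the values $(P_n,P_n')$ then agree with $\sum_{k\le J}\eps^k(p_k,p_k')$ up to $O(\eps^{J+1})$.
Let $P^\sharp(\zeta,\eps)$ be the solution of (\ref{eq:main}) with these truncated sums as initial data.

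Consider a path from $-R$ which avoids the poles of $p$.
Equation (\ref{eq:main}) is regular wherever $\eps P\ne1$.
By analytic dependence on parameters, $P^\sharp$ is analytic near the path and near $\eps=0$.
Its Taylor coefficients in $\eps$ of order $k\le J$ satisfy the same equations and initial conditions as the $p_k$, and so coincide with them.
Lipschitz dependence on the initial data gives $P_n-P^\sharp=O(\eps^{J+1})$ near the path.
Finitely many such neighbourhoods cover a given pole-free compact set, and $P_n$ and the $p_k$ are single-valued.
This proves the expansion of $P_n$.
The derivatives are estimated by Cauchy's formula, and $E_n$ by (\ref{eq:sys}).
The last assertion follows from this and (\ref{eq:halfline}).

(ii) Take a closed disc centred at $a$ with no other pole of $p$.
By (\ref{eq:PnQ}), the integral
\[
\frac1{2\pi i}\oint(\zeta-a)P_n\,\dd\zeta
\]
over its boundary counts, with multiplicity, the rescaled zeros of $Q_n$ inside.
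By (i) it tends to $1$, so it equals $1$ for large $n$.
Thus $P_n$ has one pole $a^{(n)}$ in the disc, with principal part $(\zeta-a^{(n)})^{-2}$, and
\[
2(a^{(n)}-a)=\frac1{2\pi i}\oint(\zeta-a)^2P_n\,\dd\zeta.
\]
Inserting (i) gives the expansion.
By (\ref{eq:p1}) and (\ref{eq:laurent}), $p_1=\frac27h(a)(\zeta-a)^{-3}+O(1)$, which gives the first correction.

(iii) Meromorphic maps of one variable into projective space extend holomorphically.
Away from the poles of $p$, the estimate follows from (i).
In the disc above, $E_n'=\zeta P_n'$ shows that $E_n$ has at most a double pole, located at $a^{(n)}$.
The forms
\[
(\zeta-a^{(n)})^2(N_\eps-\omega^2)\qquad\text{and}\qquad(\zeta-a)^2(\NI-\omega^2)
\]
are therefore holomorphic in the disc.
By (i) and (ii) they differ by $O(\eps)$ on its boundary, and hence inside by the maximum principle.
The second form never vanishes, since its coefficient of $\omega^2$ is non-zero for $\zeta\ne a$, and it equals $4(a\xi^2+\eta^2-\xi\tau)$ at $\zeta=a$.
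The projective distance is thus $O(\eps)$ throughout the disc.
\end{proof}

\begin{remark}
The proof shows that the dual quadric at a pole is the characteristic cone of dKP at that level.
Also, since (\ref{eq:frame}) is an exact symmetry, (\ref{eq:quadeps}) defines exact solutions $\zeta_n(X,Y,T)$ of dKP.
Near any point where (\ref{eq:parabolic}) has a simple root in $\zeta$, the implicit function theorem and (i) give a complete expansion of $\zeta_n$ in powers of $\eps$.
\end{remark}

\subsection{Zeros and degenerate levels}
Let $a_1<a_2<\cdots$ be the real poles of $p$.
They are positive, and each interval $(a_j,a_{j+1})$ contains a unique stationary point $b_j$ of $p$ \citep[Proposition 2]{huard2026}.
Note that $p''(b_j)>0$ by (\ref{eq:PI}).

\begin{corollary}\label{cor:zeros}
Fix $j\ge1$. The $j$-th real zero of $Q_n$, counted from the left, is
\[
-3\cdot2^{-1/3}c^{2/3}+2^{4/15}c^{-2/15}\Big(a_j+\frac{h(a_j)}7\,\eps+O(\eps^2)\Big).
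\]
The $j$-th real degenerate level of the $n$-th rational family is
\[
u=-3A^2+\sigma\Big(b_j+\Big(\frac{H(b_j)}{7}-\frac1{14\,p''(b_j)}\Big)\eps+O(\eps^2)\Big).
\]
Both expressions continue to complete asymptotic expansions in powers of $\eps$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:outer}, $P_n$ has no poles on a fixed half-line $(-\infty,-R]$.
The unique pole in a small disc centred at $a_j$ is real, by conjugation symmetry.
Theorem~\ref{thm:main} then shows that it is the $j$-th real pole of $P_n$.
The first formula follows from (\ref{eq:PnQ}) and (\ref{eq:poleexp}).

By Hurwitz's theorem, $P_n'$ has exactly one zero near $b_j$, and this zero is real.
It equals $(2\pi i)^{-1}\oint\zeta P_n''/P_n'\,\dd\zeta$, and so has a complete expansion.
The coefficient of $\eps$ is $-p_1'(b_j)/p''(b_j)$, where $p_1'=\frac1{14}-\frac17(3pp'+Hp'')$.
The function $\Theta_n$ has no stationary point before its first real pole, and exactly one between consecutive real poles \citep[Lemma 5 and the proof of Theorem 6]{huard2026}.
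The zero just found is therefore the $j$-th degenerate level.
\end{proof}

We can also sharpen the estimate for $q_n$ itself.
It is stated with error $O(n^{-1/5})$ in Lemma~8 of \citet{huard2026}, where it is derived from \citet{buckingham2015}.
Let $\tilde A,\tilde\sigma,\tilde\eps$ be the constants (\ref{eq:constants}) with $n$ in place of $c$.

\begin{corollary}\label{cor:q}
Uniformly for $\tilde\zeta$ in compact sets without poles of $p$,
\[
\frac{q_n(-3\tilde A^2+\tilde\sigma\tilde\zeta)-\tilde A}{\tilde A\tilde\eps}=p(\tilde\zeta)+O(n^{-2/5}).
\]
\end{corollary}

\begin{proof}
From $q_n=(\partial_u\Theta_n-2c)/(2\Theta_n)$ and $A\sigma=\eps^{-1/2}$ we find
\[
\frac{q_n-A}{A\eps}=\frac{P_n-\frac12\eps^{1/2}P_n'}{1-\eps P_n}=p\big(\zeta-\tfrac12\eps^{1/2}\big)+O(\eps).
\]
The two labels of the same level $u$ are related by
\begin{equation}\label{eq:shift}
\zeta=\tilde\zeta+\tfrac12\eps^{1/2}+O(n^{-1}),
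\end{equation}
because $3(A^2-\tilde A^2)=(A^2/c)(1+O(n^{-1}))$ and $A^2/(c\sigma)=\frac12\eps^{1/2}$.
Replacing $A$ and $\eps$ by $\tilde A$ and $\tilde\eps$ on the left costs only $O(n^{-3/5})$.
\end{proof}

\begin{remark}
Relation (\ref{eq:shift}) accounts for the exponent $1/5$.
The natural centre of the scaling is $n$ for $q_n$, but $n+\frac12$ for $\Theta_n$ and for the quadrics.
With the label $\tilde\zeta$, one has $P_n=p(\tilde\zeta)+\frac12\eps^{1/2}p'(\tilde\zeta)+O(\eps)$.
\end{remark}

\subsection{Optimality of the rate}
\label{sec:optimal}
The term of order $n^{-1/5}$ has been removed by changing the frame and the label of the levels.
We now show that the term of order $n^{-2/5}$ cannot be removed in this way, even by frames which do not preserve dKP.
The obstruction comes from the determinant.
Each family lies in an affine plane of matrices, and the determinant is a cubic polynomial on that plane.
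It contains the mixed term $2\Theta B$ in (\ref{eq:Bid}), which has no counterpart in (\ref{eq:NI}).
A change of frame can make this term small, but only by changing the curvature of the family within its plane.

\begin{theorem}\label{thm:optimal}
Let $p$ be any real solution of (\ref{eq:PI}), and let $I$ be a compact interval of positive length on which $p$ is finite and $p'\ne0$.
There exists $\kappa=\kappa(p,I)>0$ such that
\begin{equation}\label{eq:lower}
\max_{\zeta\in I}\big\|L\,\NII(\varphi(\zeta))\,L^T-\NI(\zeta)\big\|\ge\kappa\,c^{-2/5}
\end{equation}
for every $c\ge1$, every real solution $\Theta$ of (\ref{eq:P34}), every $L\in GL_3(\R)$, and every continuous map $\varphi:I\to\R$ which avoids the poles of $\Theta$.
In particular, for the rational families and the tritronqu\'ee, the infimum of the left-hand side over $L$ and $\varphi$ is of exact order $n^{-2/5}$.
\end{theorem}

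\begin{proof}
Denote the left-hand side of (\ref{eq:lower}) by $\gamma$, and put $\ell=(\det L)^2$.
All constants below depend only on $p$ and $I$.
Since $c\ge1$, we may assume that $\gamma$ is smaller than any such constant.

Fix $\zeta_1<\zeta_2<\zeta_3$ in $I$, and put $(\alpha_i,\beta_i)=(p(\zeta_i),E_0(\zeta_i))$.
On $I$ we have $\dd^2E_0/\dd p^2=1/p'\ne0$.
The second divided difference $\beta[\alpha_1,\alpha_2,\alpha_3]$ is therefore non-zero, and the three points are not collinear.
Let $(\Theta_i,B_i)$ be the values of $(\Theta,B)$ at $\varphi(\zeta_i)$.
There is a unique affine map $(\alpha,\beta)\mapsto(\Theta,B)$ which sends $(\alpha_i,\beta_i)$ to $(\Theta_i,B_i)$ for $i=1,2,3$.

Through this map, $L\NII L^T$ becomes an affine function of $(\alpha,\beta)$.
So does $\NI$, with $(\alpha,\beta)$ in place of $(p,E_0)$.
These functions differ by at most $\gamma$ at three fixed non-collinear points, so their coefficients differ by $O(\gamma)$.
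Taking determinants gives
\begin{equation}\label{eq:cubic}
\ell\,(2\Theta B-2\Theta^3-4c^2)=-16\alpha^3-8\beta+O(\gamma),
\end{equation}
where $O(\gamma)$ stands for a cubic polynomial with coefficients of that size.

Write the first component of the affine map as $\Theta=\Theta_*+k\alpha+k'\beta$.
The coefficients of $\alpha^3$ and $\alpha^2\beta$ in (\ref{eq:cubic}) give $\ell k^3=8+O(\gamma)$ and $\ell k^2k'=O(\gamma)$.
Thus $k>0$ and $k'/k=O(\gamma)$.
Take $\alpha+(k'/k)\beta$ as the new coordinate $\alpha$.
This preserves the form of (\ref{eq:cubic}), and moves the three points by $O(\gamma)$.
We then have
\[
\Theta=\Theta_*+k\alpha,\qquad B=B_*+l_1\alpha+l_2\beta,\qquad \ell\asymp k^{-3}.
\]
The coefficients of $\beta$ and $\alpha\beta$ in (\ref{eq:cubic}) give $\ell\,\Theta_*l_2=-4+O(\gamma)$ and $\ell\,kl_2=O(\gamma)$, whence
\begin{equation}\label{eq:opt1}
|\Theta_*l_2|\asymp k^3,\qquad \frac{k}{|\Theta_*|}=O(\gamma).
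\end{equation}
Next, evaluate (\ref{eq:cubic}) at $\beta=0$ and $\alpha=-\Theta_*/k$, where $\Theta=0$.
This value of $|\alpha|$ is large by (\ref{eq:opt1}), so $\ell c^2\asymp|\Theta_*/k|^3$. Hence
\begin{equation}\label{eq:opt2}
|\Theta_*|\asymp c^{2/3}.
\end{equation}

It remains to use the differential equation.
Comparing determinants in (\ref{eq:lower}) gives
\[
\ell\,\Theta_u(\varphi(\zeta))^2=4p'(\zeta)^2+O(\gamma),\qquad\zeta\in I,
\]
so that $|\Theta_u|\asymp k^{3/2}$ on the interval $\varphi(I)$.
On this interval $B$ is a function of $\Theta$, and $\dd^2B/\dd\Theta^2=2/\Theta_u$ by (\ref{eq:Bid}).
The mean value theorem for divided differences then gives
\[
\big|B[\Theta_1,\Theta_2,\Theta_3]\big|\asymp k^{-3/2}.
\]
On the other hand, the affine relations give
\[
\big|B[\Theta_1,\Theta_2,\Theta_3]\big|=\frac{|l_2|}{k^2}\,\big|\beta[\alpha_1,\alpha_2,\alpha_3]\big|\asymp\frac{|l_2|}{k^2}.
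\]
Thus $|l_2|\asymp k^{1/2}$, and (\ref{eq:opt1}) implies $|\Theta_*|\asymp k^{5/2}$.
By (\ref{eq:opt2}),
\[
\frac{k}{|\Theta_*|}\asymp|\Theta_*|^{-3/5}\asymp c^{-2/5}.
\]
The second estimate in (\ref{eq:opt1}) now proves (\ref{eq:lower}).
For the rational families, the matching upper bound is Theorem~\ref{thm:main}(i), with the frame (\ref{eq:frame}) and $\varphi(\zeta)=\sigma\zeta-3A^2$.
\end{proof}

\begin{remark}
Matrix inversion is bi-Lipschitz near the compact set $\NI(I)$.
The same lower bound therefore holds for the coefficients of the quadric equations themselves, normalised to have right-hand side $1$.
\end{remark}

\end{document}
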